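\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{An arithmetic x-ray transform estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp mixed norm estimate for the arithmetic x-ray transform at
the exponent $\frac{n+3}{2}$; the Szemer\'edi--Trotter theorem stops at
$\frac{n+2}{2}$. For $n=3$ this is the whole expected range. In particular
the arithmetic Kakeya bound holds for $N$ directions of polynomial size once
there are $N^{1/2+\eps}$ slices. The estimate comes from a new incidence
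theorem: integer points and integer lines in the plane essentially obey the
bound proved by Guth and Katz in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n \geq 3$ and $k \geq 2$. For $x \in \Z$ and
$v \in \{1,\ldots,k^{n-1}\}$, consider the progression
$$ l(x,v) = \{ (x+vt,t) : t = 1,\ldots,k \} \subset \Z^2, $$
which we think of as a line segment with direction $v$. There are $k^{n-1}$
directions and $k$ points on each segment, as there are when the unit ball of
$\R^n$ is viewed at scale $1/k$. The ``dimension'' $n$ enters only through
this count.

The \emph{arithmetic x-ray transform} of a function $f$ on $\Z^2$ is
$$ Xf(x,v) = \sum_{l(x,v)} f. $$
We ask for which $1 \leq p,q,r \leq \infty$ one has
\begin{equation}\label{x-ray}
\| Xf \|_{\ell^q_v \ell^r_x} \lesssim k^{\frac{n-1}{q}+\eps} \|f\|_{\ell^p}
\end{equation}
for every $\eps>0$, uniformly in $k$. The power $k^{(n-1)/q}$ is forced by
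a point mass.

Testing \eqref{x-ray} on a single segment gives the necessary condition
\begin{equation}\label{knapp}
\frac{n-1}{q} \geq 1 - \frac1p,
\end{equation}
and testing it on the rectangle $[1,2k^n] \times [1,k]$ gives
\begin{equation}\label{scaling}
1 + \frac{n}{r} \leq \frac{n+1}{p}.
\end{equation}
A union of disjoint segments, one in each direction, shows that
\begin{equation}\label{disjoint}
p \leq n.
\end{equation}
It is natural to expect these three conditions to suffice. By H\"older's
inequality and the nesting of $\ell^r$ spaces, one need only consider
\begin{equation}\label{line}
1 \leq p \leq n, \quad q = (n-1)p', \quad r = \frac{np}{n+1-p}.
\end{equation}
The case $p=1$ is trivial, so by interpolation each value of $p$ implies all
the smaller ones.

This is the arithmetic counterpart of the conjecture of Drury \cite{D} and
Christ \cite{C} on the x-ray transform in $\R^n$, which Wolff \cite{W1},
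\cite{W2} and {\L}aba and Tao \cite{LT} studied at $p = \frac{n+2}{2}$ on
account of the Kakeya problem. The Kakeya conjecture has since been proved for
$n=3$ by Wang and Zahl \cite{WZ}, and in every dimension it follows from the
local smoothing theorem in a recent manuscript of OpenAI (see \cite{XW}).

The arithmetic problem is still open. For $G \subset \Z^2$ write
$G_t = \{x+vt : (x,v) \in G\}$. The \emph{arithmetic Kakeya conjecture} of Katz
and Tao \cite{KT} (see \cite{GR} for equivalent forms) says that for each
$\eps>0$ there is a finite set $T \subset \Z$ such that
\begin{equation}\label{ak}
\max_{t \in T} |G_t| \geq |G|^{1-\eps}
\end{equation}
for every finite $G$ whose elements have distinct $v$. A weaker statement,
going back to Bourgain \cite{B1}, is that a set $K$ of integers containing a
$k$-term progression of every difference up to $k^{n-1}$ has at least
$k^{n-1-o(1)}$ elements. This is what the case $p=n$ of \eqref{x-ray} gives
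for the set $K \times [1,k]$. Taken for all $n$, it already implies that
Besicovitch sets have full Minkowski dimension.

Two kinds of partial result are available. The Szemer\'edi--Trotter theorem
\cite{ST} gives \eqref{x-ray} with the exponents \eqref{line} up to Wolff's
value $p = \frac{n+2}{2}$. The sums-differences method of Bourgain \cite{B2}
and Katz and Tao \cite{KT} gives \eqref{ak} with $|G|^{1/\alpha - \eps}$ on the
right, where $\alpha = 1.675\ldots$; a set containing a segment in each
direction therefore has at least $k^{1+(n-1)/\alpha-o(1)}$ points. Neither
method reaches the expected exponent for any $n \geq 3$. Our main result does
so for $n=3$, and gains half a dimension over Szemer\'edi--Trotter for all
$n$.

\begin{theorem}\label{main}
The estimate \eqref{x-ray} holds for every $\eps>0$ when
\begin{equation}\label{exponents}
p = \frac{n+3}{2}, \quad q = \frac{(n-1)(n+3)}{n+1}, \quad
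r = \frac{n(n+3)}{n-1}.
\end{equation}
In particular, for $n=3$ the conditions \eqref{knapp}, \eqref{scaling},
\eqref{disjoint} are sufficient.
\end{theorem}

These exponents lie on the line \eqref{line}, so $q$ and $r$ are best
possible. The exponent $\frac{n+3}{2}$ also exceeds $1+(n-1)/\alpha$ for
$n \leq 11$.

We obtain Theorem \ref{main} from an incidence theorem, in which the integer
$t$ is unrestricted.

\begin{theorem}\label{incidence}
Let $\eps>0$, $H \geq 2$ and $m \geq 1$. Let $\A$ be a set of lines
$y = x+vt$ with integer coefficients $|x|,|v| \leq H$, at most $m$ of which
share any one value of $v$. Then for every finite $E \subset \Z^2$ the number
of incidences between $E$ and $\A$ satisfies
\begin{equation}\label{inc-est}
I(E,\A) \leq |\A| + C|E| +
C H^{\eps} \left( |E|^{1/2} |\A|^{3/4} + m^{1/2} |E|^{1/2} |\A|^{1/2} \right),
\end{equation}
where $C$ depends only on $\eps$.
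\end{theorem}

For $m \leq |\A|^{1/2}$ this is, apart from $H^\eps$, the bound of Guth and
Katz \cite{GK} for lines in $\R^3$ with at most $|\A|^{1/2}$ in any plane.
For instance $N$ points and $N$ such lines have $O(H^\eps N^{5/4})$
incidences, in place of the Szemer\'edi--Trotter bound $O(N^{4/3})$.

The last term of \eqref{inc-est} is attained by the grid with
$1 \leq v \leq M \leq m$, $1 \leq x \leq m$ and $1 \leq t \leq m/M$. Some
dependence on $H$ is also necessary. Indeed, a rational projective
transformation of an extremal grid makes its lines pairwise non-parallel, and
one can then clear denominators. (Extremal configurations on lattices are
studied in \cite{DSS}.)

For the arithmetic Kakeya problem we obtain the following.

\begin{corollary}\label{cor}
Let $\eps>0$ and $H \geq 2$. Let $G$ be a set of $N$ pairs of integers
$(x,v)$ in which the values of $v$ are distinct and lie in $[-H,H]$, and let
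$T$ be any set of $k \geq 2$ integers in $[-H,H]$. Then
$$ \frac1k \sum_{t \in T} |G_t| \gtrsim \min( N, H^{-\eps} k N^{1/2} ). $$
\end{corollary}

Thus the average slice has size comparable to $N$ as soon as
$k \geq H^\eps N^{1/2}$. The Szemer\'edi--Trotter theorem gives only
$\min(N, k^{1/2}N^{1/2})$, and so needs $k \gtrsim N$ for the same conclusion.

We stress that this falls short of the arithmetic Kakeya conjecture itself, in
which $T$ is fixed. We do not improve the exponent $\alpha$, and for
$n \geq 4$ we do not reach $p=n$. An example in Section \ref{pairs-sec} shows
that our argument cannot go further without a new idea.

The proof rests on the remark that two lines meeting at an integer point have
coefficients which are congruent modulo $v-v'$. In effect the primes supply a
third dimension. We exploit these congruences by the determinant method of
Bombieri and Pila \cite{BP}, in the $p$-adic and global forms due to
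Heath-Brown \cite{HB} and Salberger \cite{S}. Helfgott and Venkatesh \cite{HV}
used such determinants to place ill-distributed sets on curves, and the
principle that a slowly growing function preserving all congruences is a
polynomial goes back to Hall \cite{H} and Ruzsa \cite{R}. Here only a small
fraction of the pairs are congruent, and the moduli may have no large prime
factors. We deal with this by passing to an extremal subset with an $\eps$ of
room, much as in the two-ends reductions of \cite{W1}, \cite{LT}. The one
deep result that we quote is the bound of Binyamini, Cluckers and Novikov
\cite{BCN} for integer points on curves of large degree.

\section{Notation}

Throughout, $0<\eps<1$ is small and $H \geq 2$. The notation $A \lesssim B$
means $A \leq CB$ with $C$ depending at most on $\eps$ and $n$, and $A \sim B$
means $A \lesssim B \lesssim A$. We put $\Omega_H = \Z^2 \cap [-H,H]^2$.

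We identify the line $y = x+vt$ with the point $z = (x,v)$. A \emph{fibre} is
a line $v = \text{const}$ in the $z$-plane; it corresponds to a family of
parallel lines. A \emph{curve} of degree $d$ is the zero set of an irreducible
polynomial of degree $d$ in $\Q[x,v]$.

Two integer points $z = (x,v)$, $z' = (x',v')$ are \emph{adjacent} if
$v \neq v'$ and $v-v'$ divides $x-x'$. This happens exactly when the two lines
cross at an integer point, and it implies that
\begin{equation}\label{congruence}
z \equiv z' \pmod{v-v'}.
\end{equation}
We write $\ee(S)$ for the number of unordered adjacent pairs in $S$.

The letter $\pi$ denotes a prime, $Q$ a prime power, and $\Lambda$ the von
Mangoldt function. For $S \subset \Z^2$, we let $S/Q$ be the partition of $S$
into residue classes modulo $Q$. We shall use the \emph{divisor bound}: if $C$
depends only on $\eps$, then a non-zero integer of size at most $H^C$ has
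$O(H^\eps)$ divisors.

The reader may find it helpful to keep the following model case in mind.
Suppose that $|S| = N$, that $|v-v'|$ is prime for all adjacent pairs, and that
pairs with the same prime are disjoint. Evaluate the first $N$ monomials at
the points of $S$. The resulting determinant has size $H^{O(N^{3/2})}$, and
by \eqref{congruence} each adjacent pair contributes a prime factor to it. So
either $\ee(S) \lesssim N^{3/2}\log H$, or the determinant vanishes. Section
\ref{pairs-proof} removes the assumptions on $v-v'$, and Section
\ref{curves-proof} accounts for the vanishing.

\section{Derivation of Theorem \ref{main} and Corollary \ref{cor} from
Theorem \ref{incidence}}

In this section we take Theorem \ref{incidence} for granted, and write
$A \lessapprox B$ if $A \lesssim k^\eps B$ for every $\eps>0$. Let $p,q,r$ be
as in \eqref{exponents}.

Divide $\Z$ into intervals $J$ of $k^n$ consecutive integers. Since
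$q,r \geq p$, we have
$$ \|Xf\|_{\ell^q_v\ell^r_x}^p \leq
\sum_J \|\chi_J(x) Xf\|_{\ell^q_v\ell^r_x}^p. $$
The term for $J$ involves only the values of $f$ on
$(J \cup (J+k^n)) \times [1,k]$. After a translation we may therefore restrict
to $1 \leq x \leq k^n$. We may also assume that $f \geq 0$ and $\max f = 1$.
The values of $f$ below $k^{-2n}$ are harmless, and the others fall into
$O(\log k)$ dyadic ranges. So it is enough to treat $f = \chi_E$ with
$E \subset \Z \times [1,k]$.

Now sort the segments by the dyadic size of $|l \cap E|$, and then sort the
directions by the dyadic number of such segments which they carry. This
produces $O(\log^2 k)$ families. In each of them there are $M \leq k^{n-1}$
directions, each direction has between $m$ and $2m$ segments, and each segment
has between $\lambda$ and $2\lambda$ points of $E$, for some integer
$1 \leq \lambda \leq k$. We must show that
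$\lambda M^{1/q} m^{1/r} \lessapprox k^{(n-1)/q} |E|^{1/p}$. On raising this
to the power $p$ it becomes
\begin{equation}\label{target}
k^{-\frac{n+1}{2}} \lambda^{\frac{n+3}{2}} M^a m^b \lessapprox |E|,
\qquad a = \frac12 + \frac{1}{n-1}, \quad b = \frac12 - \frac1{2n}.
\end{equation}
Call the left-hand side $\Gamma$.

Parallel segments are disjoint, so
\begin{equation}\label{parallel}
|E| \geq \lambda m.
\end{equation}
As $M^a \leq k^{(n+1)/2}$, this settles the case $\lambda = 1$. For
$\lambda \geq 2$ apply Theorem \ref{incidence} with $H = k^n$. Here
$|\A| \sim Mm$ and $I(E,\A) \geq \lambda|\A|$, so the term $|\A|$ in
\eqref{inc-est} can be absorbed. Hence at least one of the bounds
$$ |E| \gtrsim \lambda Mm, \qquad |E| \gtrapprox \lambda^2 (Mm)^{1/2},
\qquad |E| \gtrapprox \lambda^2 M $$
is true.

The first bound gives \eqref{target} because $\lambda \leq k$ and
$a,b \leq 1$. The second does so because
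$$ \Gamma = \lambda^2 M^{1/2} m^b \cdot (\lambda/k)^{\frac{n-1}{2}} \cdot
k^{-1} M^{\frac{1}{n-1}} \leq \lambda^2 (Mm)^{1/2}. $$
In the third case we take a geometric mean with \eqref{parallel}, and get
$|E| \gtrapprox \lambda^{2-b} M^{1-b} m^b$. Since
$a+b-1 = \frac{n+1}{2n(n-1)} > 0$, we have
$$ \frac{\Gamma}{\lambda^{2-b} M^{1-b} m^b}
= k^{-\frac{n+1}{2}} \lambda^{\frac{n-1}{2}+b} M^{a+b-1}
\leq k^{-1+b+\frac{n+1}{2n}} = 1. $$
This proves Theorem \ref{main}.

We turn to Corollary \ref{cor}. Join two elements of $G$ if their lines meet
at some $t \in T$. Joined elements have $|x-x'| \leq 2H^2$, and
$N \leq 2H+1$. So we may translate each connected component in the $x$
variable until it lies in $0 \leq x \leq 5H^3$. Different components
contribute disjoint sets to each $G_t$, so this does not increase $|G_t|$.
Now apply Theorem \ref{incidence} with $m=1$, with $5H^3$ in place of $H$, and
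with $E = \bigcup_{t \in T} G_t \times \{t\}$. There are $Nk \geq 2N$
incidences, whence
$$ Nk \lesssim |E| + H^{3\eps} |E|^{1/2} N^{3/4}. $$
The corollary follows after renaming $\eps$.

\section{An interpolation estimate}

Let $S \subset \Q^2$ be finite. For $j \geq 0$, let $h_S(j)$ be the dimension
of the space of functions on $S$ obtained by restricting polynomials of degree
at most $j$. This equals $|S|$ for large $j$. We define the \emph{degree
number} of $S$ by
\begin{equation}\label{degree-def}
\dd(S) = \sum_{j \geq 0} (|S| - h_S(j)).
\end{equation}
The degree number is invariant under invertible affine maps. It is about
$|S|^{3/2}$ for a large generic set, and is $\binom{|S|}{2}$ for a subset of a
line. The term $j=0$ shows that
\begin{equation}\label{trivial}
|S| \leq 2\dd(S) \quad \text{when } |S| \geq 2.
\end{equation}
Let $S^v$ be the part of $S$ in the fibre over $v$. Since
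$h_S(j) \leq \sum_v h_{S^v}(j)$, we have
$\dd(S) \geq \sum_v \binom{|S^v|}{2}$. With \eqref{trivial} this gives
\begin{equation}\label{fibres}
\sum_v |S^v|^2 \leq 4\dd(S) \quad \text{when } |S| \geq 2.
\end{equation}

The next lemma, which is of a classical type, says that the degree number is
large only if many points lie on a curve.

\begin{lemma}\label{interpolation}
Let $S \subset \Q^2$ be finite and non-empty, and let $W \geq |S|^{1/2}$.
Suppose that every curve of degree $d \leq (2|S|)^{1/2}$ contains at most $dW$
points of $S$. Then $\dd(S) \leq 6W|S|$.
\end{lemma}

\begin{proof}
We construct two coprime polynomials of low degree which vanish on $S$. Put
$a = \lfloor (2|S|)^{1/2} \rfloor$ and $b = \lceil 2W \rceil \geq a$. As
$\binom{a+2}{2} > |S|$, some non-zero $F \in \Q[x,v]$ of degree at most $a$
vanishes on $S$. We may assume that $F = F_1 \cdots F_s$ is a product of
irreducible factors, no two of them proportional.

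If $F_i$ has degree $d$, then the polynomials of degree at most $b$, taken
modulo $F_i$, form a space of dimension
$$ \binom{b+2}{2} - \binom{b-d+2}{2} = \frac{d(2b+3-d)}{2} > dW. $$
So there is a polynomial $P_i$ of degree at most $b$ which is not divisible by
$F_i$ and vanishes on $S \cap \{F_i = 0\}$. Set
$$ F' = \sum_{i=1}^s P_i \, F/F_i. $$
Every term of this sum vanishes at every point of $S$. Modulo $F_i$ only the
$i$th term survives, and it is non-zero. Thus $F'$ is coprime to $F$, and
$$ D := \deg F + \deg F' \leq 2a+b \leq 6W. $$

It remains to recall why a complete intersection imposes independent
conditions in degree $D-2$. The homogenizations of $F$ and $F'$ are coprime.
The quotient $\mathcal{R}$ of the polynomial ring in three variables by these
two forms is therefore Cohen--Macaulay of dimension one, with Hilbert series
$(1-u^{\deg F})(1-u^{\deg F'})/(1-u)^3$. Its graded pieces $\mathcal{R}_j$
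have the same dimension for all $j \geq D-2$. A generic linear form is not a
zero divisor in $\mathcal{R}$, and so maps $\mathcal{R}_j$ onto
$\mathcal{R}_{j+1}$ for such $j$. It also has no zeros on $S$. Hence $h_S(j)$
is constant for $j \geq D-2$, and its value there must be $|S|$. The lemma now
follows from \eqref{degree-def}.
\end{proof}

\section{A determinant estimate}

We next show that a set of integer points cannot have too much of its degree
number concentrated in residue classes. This is a version of the global
determinant method \cite{S}. The feature that we need is that the same
quantity $\dd$ appears on both sides, whether or not the set lies on a curve.

\begin{lemma}\label{det}
For every non-empty $S \subset \Omega_H$ we have
\begin{equation}\label{det-est}
\sum_Q \Lambda(Q) \sum_{B \in S/Q} \dd(B) \leq 11 \, \dd(S) \log H.
\end{equation}
\end{lemma}

\begin{proof}
Singletons have degree number zero, so the sum is finite, and we may assume
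that $|S| \geq 2$. For any non-empty finite $B \subset \Z^2$, let
$\mathcal{O}_B \subset \Z^B$ be the group of restrictions to $B$ of
polynomials with integer coefficients. It has finite index in $\Z^B$; call
this index $\iota(B)$. We shall bound $\iota(S)$ from above and from below.

Choose $|S|$ monomials in such a way that, for each $j$, those of degree at
most $j$ restrict to a basis of the space which defines $h_S(j)$. Exactly
$|S| - h_S(j)$ of them have degree greater than $j$, so their degrees add up to
$\dd(S)$. The matrix of their values on $S$ has non-zero determinant, which is
a multiple of $\iota(S)$. Hence $\iota(S) \leq |S|! \, H^{\dd(S)}$. Using
\eqref{trivial} and $|S| \leq (2H+1)^2 \leq H^5$, we conclude that
$$ \log \iota(S) \leq 11 \, \dd(S) \log H. $$

To finish, it is enough to prove for each prime $\pi$ and each non-empty
finite $S \subset \Z^2$ that
\begin{equation}\label{valuation}
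\operatorname{ord}_\pi \iota(S) \geq
\sum_{a \geq 1} \sum_{B \in S/\pi^a} \dd(B).
\end{equation}
We induct on the largest $a$ for which two distinct points of $S$ are
congruent modulo $\pi^a$. If no two are congruent modulo $\pi$, the right-hand
side is zero and there is nothing to prove.

Since $\mathcal{O}_S \subset \bigoplus_{B \in S/\pi} \mathcal{O}_B$, the
product of the $\iota(B)$ over $B \in S/\pi$ divides $\iota(S)$. Write such a
class as $B = z_0 + \pi B'$ with $B' \subset \Z^2$, and identify $\Z^B$ with
$\Z^{B'}$. Expanding polynomials about $z_0$, we see that $\mathcal{O}_B$ is
generated by the functions $\pi^{\deg P} P|_{B'}$, where $P$ runs over the
monomials.

Let $\mathcal{F}_j$ consist of those elements of $\mathcal{O}_{B'}$ which
agree on $B'$ with a rational polynomial of degree at most $j$. Then
$\mathcal{F}_j$ has rank $h_{B'}(j) = h_B(j)$, and
$\mathcal{O}_{B'}/\mathcal{F}_j$ is torsion-free. So $\mathcal{O}_{B'}$ has a
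basis which contains a basis of every $\mathcal{F}_j$. Computing in this
basis, we find that $\sum_j \pi^j \mathcal{F}_j$ has index $\pi^{\dd(B)}$ in
$\mathcal{O}_{B'}$. This subgroup contains $\mathcal{O}_B$, and therefore
$$ \operatorname{ord}_\pi \iota(B) \geq
\dd(B) + \operatorname{ord}_\pi \iota(B'). $$
The classes of $B'$ modulo $\pi^a$ are affine images of the classes of $B$
modulo $\pi^{a+1}$. Applying the induction hypothesis to each $B'$ and summing
over $B$ gives \eqref{valuation}.
\end{proof}

\section{Estimates for adjacent pairs}\label{pairs-sec}

Theorem \ref{incidence} will follow from two propositions. The first bounds
the number of adjacent pairs in any set by its degree number.

\begin{proposition}\label{pairs}
For every $S \subset \Omega_H$ we have $\ee(S) \lesssim H^\eps \dd(S)$.
\end{proposition}

On the parabola $x = v^2$ all pairs are adjacent, so curves must be set aside
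before we can expect a bound like $|S|^{3/2}$. The second proposition does
this.

\begin{proposition}\label{curves}
Let $d_0 = \lceil 2/\eps \rceil$. Suppose that $S \subset \Omega_H$ has $N$
points, with at most $m$ in each fibre. Then there is a partition
$S = S_0 \cup S_1 \cup \ldots \cup S_J$ with the following properties.
\begin{itemize}
\item[(i)] For each $j \geq 1$, the set $S_j$ lies on a curve $\gamma_j$ of
degree at most $d_0$.
\item[(ii)] There are $O(H^\eps N^{3/2})$ adjacent pairs whose two points
belong to different sets of the partition.
\item[(iii)] $\dd(S_0) \lesssim H^\eps N (N^{1/2}+m)$.
\end{itemize}
\end{proposition}

Let us see how these give Theorem \ref{incidence}. Let $S \subset \Omega_H$ be
the set of coefficients of the lines in $\A$, let $N = |\A|$, and partition
$S$ as above. Call an adjacent pair \emph{loose} if it is not contained in a
single $S_j$ with $j \geq 1$. By (ii), (iii) and Proposition \ref{pairs}
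applied to $S_0$, the number $L$ of loose pairs satisfies
\begin{equation}\label{loose}
L \lesssim H^{2\eps} N (N^{1/2}+m).
\end{equation}

To each $w = (y,t) \in E$ there corresponds the line
$w^* = \{(x,v) : x+vt = y\}$, and $I(E,\A) = \sum_{w \in E} |S \cap w^*|$.
Remove from $S \cap w^*$ every set $S_j$ for which $\gamma_j = w^*$, and let
$\mu(w)$ be the number of points which are left. A given point of $S$ is
removed for at most one $w$, so
$$ I(E,\A) \leq N + \sum_{w \in E} \mu(w). $$
Any two of the remaining points on $w^*$ are adjacent. By B\'ezout's theorem,
at most $d_0$ of them belong to any one $S_j$ with $j \geq 1$. They therefore
form at least $\frac12 \mu(w)(\mu(w)-d_0)$ loose pairs. No pair lies on two of
the lines $w^*$, so
$$ \sum_{w \in E} \max(\mu(w)-d_0, 0)^2 \leq 2L. $$
The Cauchy--Schwarz inequality now yields
$$ I(E,\A) \leq N + d_0|E| + (2|E|L)^{1/2}, $$
and \eqref{inc-est} follows from \eqref{loose}.

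The term $N^{3/2}$ in \eqref{loose} cannot be reduced, whatever partition
satisfying (i) is used. To see this take
$$ S = \{ (a^2+Mb^2, \ a+Mb) : 1 \leq a,b \leq M \}, $$
so that $N = M^2$ and $m=1$. Two points with the same $a$, or with the same
$b$, are adjacent. Thus each point lies on two different parabolas, each
carrying $M$ mutually adjacent points. A curve of degree at most $d_0$ meets
one of these parabolas in at most $2d_0$ points, so every point belongs to at
least $M - 2d_0$ loose pairs. Counting pairs in this way will therefore not
take us beyond $p = \frac{n+3}{2}$.

\section{Proof of Proposition \ref{pairs}}\label{pairs-proof}

We may assume that $\ee(S) > 0$. Among all subsets $S' \subset S$ with at
least two points, choose one which maximizes
$$ \frac{\ee(S')}{\dd(S') \, |S'|^\eps}. $$
We shall prove that $\ee(S') \lesssim H^{2\eps} \dd(S')$. By maximality and
$|S| \leq H^5$, this gives $\ee(S) \lesssim H^{7\eps}\dd(S)$, which is enough
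since $\eps$ is arbitrary. So from now on we replace $S$ by $S'$. Then
\begin{equation}\label{extremal}
\ee(B) \left( \frac{|S|}{|B|} \right)^{\eps} \leq
\frac{\ee(S)}{\dd(S)} \, \dd(B)
\end{equation}
for every non-empty $B \subset S$; for singletons both sides are zero.

For $z \in S$ let $B_Q(z)$ be the class in $S/Q$ which contains $z$. By
\eqref{congruence}, an adjacent pair $\{z,z'\}$ lies in a single class modulo
$Q$ precisely when $Q$ divides $v-v'$. We sum \eqref{extremal} over
$B \in S/Q$, and then over $Q$ with weight $\Lambda(Q)$. Lemma \ref{det} gives
\begin{equation}\label{weighted}
\sum_{\{z,z'\} \text{ adjacent}} \ \sum_{Q | v-v'} \Lambda(Q)
\left( \frac{|S|}{|B_Q(z)|} \right)^{\eps} \leq 11 \, \ee(S) \log H.
\end{equation}
Without the factor $(|S|/|B_Q(z)|)^\eps$ the inner sum would be $\log|v-v'|$,
and \eqref{weighted} would be trivial. With this factor, it tells us that
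$v-v'$ is usually composed of prime powers for which $B_Q(z)$ is a positive
proportion of $S$.

To make this precise, put $K = (22/\eps)^{1/\eps}$, and say that $Q$ is
\emph{popular} for $z$ if
$$ |B_Q(z)| \geq \max(2, |S|/K). $$
If $z,z'$ are adjacent and $Q$ divides $v-v'$, then $B_Q(z) = B_Q(z')$ has at
least two elements. So $Q$ is popular for both points or for neither, and in
the latter case $(|S|/|B_Q(z)|)^\eps > 22/\eps$. From \eqref{weighted} and
Markov's inequality, at least half of the adjacent pairs therefore satisfy
\begin{equation}\label{good}
\sum_{Q | v-v', \ Q \text{ not popular}} \Lambda(Q) \leq \eps \log H.
\end{equation}
We call these pairs \emph{good}.

Next we show that each point has few popular prime powers. Define a positive
integer $R(z)$ by
$$ \log R(z) = \sum_{Q \text{ popular for } z} \Lambda(Q). $$
For popular $Q$ we have $|B_Q(z)| - 1 \geq |S|/(2K)$, and so
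$$ \frac{|S|}{2K} \log R(z) \leq \sum_Q \Lambda(Q) (|B_Q(z)|-1)
= \sum_{z' \in S \setminus \{z\}} \log \gcd(x-x', v-v')
\leq |S| \log(2H). $$
Thus $R(z) \leq (2H)^{2K}$. Since $K$ depends only on $\eps$, the divisor
bound shows that $R(z)$ has $O(H^\eps)$ divisors.

If $\{z,z'\}$ is good, then \eqref{good} expresses $|v-v'|$ as a divisor of
$R(z)$ multiplied by an integer no larger than $H^\eps$. Hence, for each $z$,
all the points which form a good pair with $z$ lie in $O(H^{2\eps})$ fibres.
Count each good pair from the point whose fibre contains more of $S$, breaking
ties arbitrarily. A point $z = (x,v)$ is then responsible for
$O(H^{2\eps}|S^v|)$ pairs. By \eqref{fibres} we conclude that
$$ \ee(S) \lesssim H^{2\eps} \sum_v |S^v|^2 \lesssim H^{2\eps} \dd(S), $$
as required. \qed

\section{Proof of Proposition \ref{curves}}\label{curves-proof}

We select the curves greedily. Having chosen $\gamma_1, \ldots, \gamma_{j-1}$,
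we look for a curve $\gamma_j$ of degree at most $d_0$, not a fibre, such that
$$ S_j = (S \cap \gamma_j) \setminus (\gamma_1 \cup \ldots \cup \gamma_{j-1}) $$
has more than $N^{1/2} + d_0^2$ points. The process stops after
$J \leq N^{1/2}$ steps, and we let $S_0$ be the set of points not yet used.
Property (i) holds by construction.

Property (ii) comes from the following lemma.

\begin{lemma}\label{off-curve}
If $1 \leq j \leq J$ and $z \in S \setminus \gamma_j$, then $z$ is adjacent to
$O(H^\eps)$ points of $S_j$.
\end{lemma}

\begin{proof}
Let $d \leq d_0$ be the degree of $\gamma_j$. Since $|S_j| > d^2$, B\'ezout's
theorem shows that every rational polynomial of degree at most $d$ which
vanishes on $S_j$ is a scalar multiple of the equation of $\gamma_j$. Vanishing
on $S_j$ is a system of linear conditions on $O(1)$ unknown coefficients, with
integer entries of size at most $H^{d_0}$. By Cramer's rule, $\gamma_j$
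therefore has an equation $F \in \Z[x,v]$ with coefficients of size
$H^{O(1)}$. In particular $F(z)$ is a non-zero integer of size $H^{O(1)}$.

If $z' \in S_j$ is adjacent to $z$, then \eqref{congruence} gives
$$ F(z) \equiv F(z') = 0 \pmod{v-v'}. $$
By the divisor bound there are $O(H^\eps)$ possibilities for $v'$. As
$\gamma_j$ is not a fibre, it meets each fibre in at most $d_0$ points.
\end{proof}

Consider an adjacent pair which is split by the partition, and let $j \geq 1$
be the least positive index of a set that it meets. One of its points is in
$S_j$. The other is in $S_0$ or in a later set, and so is not on $\gamma_j$.
By the lemma the number of such pairs is $O(H^\eps NJ) = O(H^\eps N^{3/2})$.
This is (ii).

For (iii) we may assume that $S_0$ is non-empty. We use the following case of
\cite[Theorem 2]{BCN}: there are absolute constants $c, \kappa$ such that
every curve $\gamma$ of degree $d$ satisfies
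\begin{equation}\label{bcn}
|\gamma \cap \Omega_H| \leq c \, d^2 H^{1/d} (\log H)^\kappa
\end{equation}
for all $H \geq 2$. It matters here that the dependence on $d$ is quadratic.

Let $\gamma$ be a curve of degree $d \leq (2|S_0|)^{1/2}$. If $\gamma$ is a
fibre, it contains at most $m$ points of $S_0$. If it is not a fibre and
$d \leq d_0$, it contains at most $N^{1/2} + d_0^2$ of them, since otherwise
the process would have continued. If $d > d_0$, then $1/d < \eps/2$, and
\eqref{bcn} gives
$$ |\gamma \cap S_0| \lesssim d^2 H^\eps \lesssim d \, H^\eps N^{1/2}. $$
So Lemma \ref{interpolation} applies to $S_0$ with
$W \sim H^\eps (N^{1/2}+m)$, and (iii) follows. This completes the proof of
Proposition \ref{curves}, and with it the proofs of Theorems \ref{main} and
\ref{incidence}. \qed

\end{document}
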